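\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\perim}{\operatorname{perim}}
\newcommand{\imb}{\operatorname{imb}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\comps}{\operatorname{comps}}
\newcommand{\innerperim}{\operatorname{innerperim}}
\newcommand{\outerperim}{\operatorname{outerperim}}
\numberwithin{equation}{section}

\title[Sharp cycle bounds for triangular billiards]{Sharp bounds on the number of cycles in triangular-grid billiards: imbalance, holes, and membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu proved that the billiards system of a simple polygon $P$ in the triangular grid has at most $(\perim(P)+2)/4$ trajectories. We improve this to $(\perim(P)+2-|\imb(P)|)/4$, where $\imb(P)$ is the number of upward cells of $P$ minus the number of downward cells. The integer part of the new bound is attained for every possible perimeter and imbalance. The bound is a special case of an inequality for regions in nonpositively curved triangulated disks, which also proves Zhu's conjectured extensions of his theorem to polygons with holes and to minimal membranes of type $A_2$.
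\end{abstract}

\maketitle

\section{Introduction}

Tile the plane by equilateral triangles of unit side, each having a horizontal side. The triangles are called \emph{cells} and their sides \emph{panes}. A \emph{simple grid polygon} is a union $P$ of cells that is homeomorphic to a closed disk.

Defant and Jiradilok \cite{DJ} attached a billiards system to such a polygon. Exactly one of the directions $60^\circ$, $180^\circ$, $300^\circ$ points from the midpoint of a given boundary pane into $P$. A beam sent in that direction next meets the boundary at the midpoint of another pane, where it reflects. The resulting permutation of the boundary panes is the \emph{billiards permutation}, and its cycles correspond to the closed trajectories. We write $\cyc(P)$ for the number of cycles and $\perim(P)$ for the number of boundary panes.

These permutations are trip permutations of Postnikov's plabic graphs \cite{Pos}, and their study was motivated by the membranes of Lam and Postnikov \cite{LP}. More recently, Lu \cite{Lu} related triangular-grid billiards to seaweed meanders. On the square grid, Hemmer \cite{Hem} used a checkerboard imbalance to bound from below the number of trajectories in a Young diagram.

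Defant and Jiradilok proved that $\cyc(P)\le\frac27(\perim(P)+\frac32)$ and conjectured the optimal bound in terms of the perimeter alone. Zhu proved their conjecture, and to our knowledge his is the best bound to date. Call $P$ \emph{primitive} if it cannot be cut in two along a single pane.

\begin{theorem}[{\cite[Theorems 1.2 and 3.1]{Zhu}}]\label{thm_zhu}
Every simple grid polygon $P$ satisfies $\cyc(P)\le(\perim(P)+2)/4$. For primitive $P$, equality holds exactly when the billiards permutation has precisely two $3$-cycles and no cycle longer than $4$.

The same holds for every indecomposable generalized grid polygon. This is a triangulated disk with all interior vertices of degree six, mapped simplicially to the grid so that triangles go to cells and adjacent triangles go to different cells.
\end{theorem}

We strengthen this theorem in three directions. The first concerns simple polygons. Define the \emph{imbalance} $\imb(P)$ to be the number of upward-pointing cells of $P$ minus the number of downward-pointing cells.

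\begin{theorem}\label{thm_simple}
Every simple grid polygon $P$ satisfies
\[
\cyc(P)\le\frac{\perim(P)+2-|\imb(P)|}{4}.
\]
Moreover, whenever there are simple grid polygons with $\perim(P)=n$ and $|\imb(P)|=\delta$, the maximum of $\cyc(P)$ among them is exactly $\lfloor(n+2-\delta)/4\rfloor$.
\end{theorem}

Since $\delta$ can be as large as $n/3$, the improvement can be linear in the perimeter. At that extreme the bound is $(n+3)/6$.

The second direction allows holes. A \emph{grid polygon with holes} is obtained from a simple grid polygon $X$ by deleting the interiors of pairwise disjoint simple grid polygons lying in the interior of $X$. Let $\outerperim(P)$ be the perimeter of $X$, and let $\innerperim(P)$ be the sum of the perimeters of the holes. The following inequality was conjectured in \cite[Section 4]{Zhu}.

\begin{theorem}\label{thm_holes}
Every grid polygon with holes satisfies
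\[
\cyc(P)\le\frac{\outerperim(P)+2\innerperim(P)+2}{4}.
\]
For every number of holes there is a polygon attaining equality.
\end{theorem}

The third direction allows branch points. Minimal membranes of type $A_2$, whose definition we recall in Section~\ref{sec_perim}, may have interior vertices of degree $12,18,\dots$. Let $\sing(P)$ count these vertices, and let $\comps(P)$ be the number of components of the membrane. Without the term $\sing(P)$, the next statement is another conjecture from \cite[Section 4]{Zhu}.

\begin{theorem}\label{thm_membranes}
Every minimal membrane $P$ of type $A_2$ satisfies
\[
\cyc(P)\le\frac{\perim(P)+2\comps(P)-2\sing(P)}{4}.
\]
If $P$ has one component, is primitive, and is not a single edge, then $\cyc(P)=(\perim(P)+2)/4$ exactly when the billiards permutation has precisely two $3$-cycles and no cycle longer than $4$.
\end{theorem}

All three bounds follow from one inequality, Theorem~\ref{thm_main}. Zhu's proof deletes one trajectory at a time and depends on the horizontal strips of $P$ forming a tree, which can fail in the presence of holes or branch points. We instead keep all the trajectories and cut them into simple loops. A parity obstruction restricts how two counterclockwise loops can overlap, and a homological lemma turns this into a bound on the number of loops.

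The cutting operation is the oriented smoothing familiar from Seifert's algorithm. It amounts to inserting two-sided mirrors, as in Gerdes's mirror curves (see \cite{Hem}). Counting turning angles is already an ingredient of \cite[Section 2]{DJ}, and the use of abstract triangulated disks for this problem comes from \cite{Zhu}. We use Theorem~\ref{thm_zhu} only for the equality statement of Theorem~\ref{thm_membranes}.

Section~\ref{sec_prelim} introduces the general setting, the decomposition into loops, and the homological lemma. Section~\ref{sec_perim} proves the general inequality and deduces the three theorems. Section~\ref{sec_future} lists some open questions.

\section{Preliminaries}\label{sec_prelim}

We begin with a class of objects that covers both holes and branch points.

\begin{definition}
A \emph{grid disk} is a finite simplicial complex $X$ homeomorphic to a closed disk, with its triangles colored black and white, such that
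\begin{enumerate}
\item triangles sharing an edge have different colors, and
\item every interior vertex has degree at least six.
\end{enumerate}
An interior vertex $v$ has even degree, so $\kappa(v)=\deg(v)/2-3$ is a nonnegative integer. We call $v$ \emph{singular} if $\kappa(v)>0$.
\end{definition}

We again call the triangles cells and the edges panes. Angles are measured by making each cell a unit equilateral triangle. We also fix a topological embedding of $X$ in the plane, to which orientations, interiors, and winding numbers refer. A simple grid polygon is a grid disk once its upward cells are colored black and its downward cells white.

\begin{definition}
A \emph{grid region} is a nonempty union $P$ of closed cells of a grid disk $X$ whose interior is connected. A pane is an \emph{interior pane} of $P$ if it lies in two cells of $P$, and a \emph{boundary pane} if it lies in exactly one. A boundary pane receives the color of that cell. It is \emph{outer} if it lies on $\partial X$, and \emph{inner} otherwise.
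\end{definition}

In every cell of $X$, join the midpoints of the three panes by three \emph{segments}. They bound the \emph{central triangle} of the cell. Orient them counterclockwise around it in black cells and clockwise in white cells.

Let $P$ be a grid region and $S$ a set of interior panes of $P$, called \emph{slits}. The slits and the boundary panes of $P$ are \emph{mirrors}, and the other interior panes of $P$ are \emph{transparent}. Consider a segment in a cell of $P$, ending at the midpoint $m$ of a pane $e$. Its \emph{successor} is the segment leaving $m$ in the same cell if $e$ is a mirror, and in the other cell if $e$ is transparent. This defines a permutation of the segments of $P$. Its cycles trace closed curves, the \emph{$S$-trajectories}. They pass straight through transparent panes. At a mirror they turn by $120^\circ$, to the left in a black cell and to the right in a white cell.

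Let $\cyc(P)$ be the number of $\varnothing$-trajectories. In the triangular grid the segments point in the directions $60^\circ$, $180^\circ$, $300^\circ$, so this agrees with the earlier definition.

\begin{lemma}\label{lem_slit}
There is a set $S$ such that every $S$-trajectory is a simple closed curve and the number of $S$-trajectories is $\cyc(P)+|S|$.
\end{lemma}

\begin{proof}
Start with $S=\varnothing$. If a trajectory passes twice through the midpoint of a transparent pane, add that pane to $S$. This exchanges the successors of two segments in the same cycle. The cycle therefore splits in two, with one part visiting each side of the new slit, and the other cycles are unchanged. Repeat for as long as possible.

Cycles never merge, so the two sides of any slit remain on different trajectories. At the end, no trajectory visits any midpoint twice. Since segments meet only at midpoints, all trajectories are simple.
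\end{proof}

Fix such a set $S$, and call the $S$-trajectories \emph{loops}. A loop $c$ bounds an open disk $D_c$ in the interior of $X$. We call $c$ \emph{positive} if $D_c$ lies on its left, and \emph{negative} otherwise.

\begin{lemma}\label{lem_depth}
Each vertex $v$ of $X$ lies inside equally many positive and negative loops. Call this common number $\dep(v)$. Then:
\begin{enumerate}
\item vertices on $\partial X$ have depth zero;
\item the endpoints of any pane of $X$ that is not transparent have equal depth;
\item every transparent pane has an endpoint of positive depth.
\end{enumerate}
\end{lemma}

\begin{proof}
As a $1$-cycle, the sum of all loops equals the sum of the oriented boundaries of the central triangles of $P$. Its winding number about any vertex is therefore zero, which is the first assertion. Part (1) is clear, and it implies (2) for panes on $\partial X$. A loop meets any other nontransparent pane at most once and does not cross it, so it does not separate the endpoints. This gives (2). A loop through the midpoint of a transparent pane crosses that pane exactly once, so it surrounds one endpoint. This gives (3).
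\end{proof}

Call a vertex \emph{deep} if its depth is positive and \emph{shallow} otherwise. By part (2), we may call a mirror deep or shallow according to its endpoints. Outer panes are shallow.

We will use the following form of the Gauss--Bonnet theorem. Suppose a disk $\Omega\subset X$ is bounded by a simple closed curve made of segments, with $a$ corners of interior angle $60^\circ$, with $a'$ corners of interior angle $300^\circ$, and with no other corners. A vertex $v$ has curvature $-120^\circ\cdot\kappa(v)$, so
\begin{equation}\label{eq_GB}
a-a'=3+\kappa(\Omega),\qquad\text{where }\kappa(\Omega)=\sum_{v\in\Omega}\kappa(v).
\end{equation}

The last result of this section is purely topological. It says that a family of disks needs many marked points if every overlap must contain a mark belonging to one of the two disks involved. Homology has real coefficients, and $\chi$ denotes the Euler characteristic.

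\begin{lemma}\label{lem_marks}
Let $D_1,\dots,D_p$ be open topological disks in the plane whose union $U$ has finite-dimensional homology, and let $M_i\subset D_i$ be finite sets. Suppose that for all $i\ne j$, every connected component of $D_i\cap D_j$ contains a point of $M_i\cup M_j$. Then
\[
\sum_{i=1}^p|M_i|\ge p-\chi(U).
\]
\end{lemma}

\begin{proof}
Choose distinct points $o_i\in D_i$, and put $O=\{o_1,\dots,o_p\}$ and $H=H_1(U,O)$. The exact sequence
\[
0\to H_1(U)\to H\to H_0(O)\to H_0(U)\to0
\]
shows that $\dim H=p-\chi(U)$.

For $x\in D_i\cap D_j$, let $[i,j;x]\in H$ be the class of a path that runs from $o_i$ to $x$ in $D_i$ and then from $x$ to $o_j$ in $D_j$. The disks are simply connected, so this class is well defined and depends on $x$ only through its component in $D_i\cap D_j$. Whenever the terms are defined, we have
\[
[j,i;x]=-[i,j;x],\qquad [i,j;x]+[j,k;x]=[i,k;x].
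\]
The space $H$ is spanned by paths with endpoints in $O$. Subdividing such a path into pieces that each lie in one disk shows that the classes $[i,j;x]$ with $i\neq j$ span $H$.

Call a class \emph{marked} if it can be written as $[i,j;m]$ with $i\ne j$ and $m\in M_i\cap D_j$. By hypothesis, whenever $i\ne j$ and $x\in D_i\cap D_j$, at least one of $\pm[i,j;x]$ is marked. Thus the finitely many marked classes span $H$. Among all bases consisting of marked classes, choose a basis $\mathcal B$ whose cone of nonnegative linear combinations is maximal under inclusion. Fix an expression $[i,j;m]$ with $m\in M_i$ for each member of $\mathcal B$.

We claim that different members have different pairs $(i,m)$. Suppose instead that $u=[i,j;m]$ and $u'=[i,k;m]$ are distinct members. Then $j\ne k$ and $u'-u=[j,k;m]$, so one of $u'-u$ and $u-u'$ is marked. By symmetry, assume that $u'-u$ is. Replacing $u'$ by $u'-u$ gives another basis of marked classes. Its cone contains the old cone, because $u'=u+(u'-u)$. It also contains $u'-u$, which the old cone does not. This contradicts maximality and proves the claim. Hence $\dim H=|\mathcal B|\le\sum_i|M_i|$.
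\end{proof}

\section{The perimeter of a grid region}\label{sec_perim}

The results of the introduction come from the following inequality, which weights the two colors differently.

\begin{theorem}\label{thm_main}
Let $P$ be a grid region with $b$ black and $w$ white boundary panes. Let $b_{\mathrm{in}}$ be the number of black inner panes, and let $\sing(P)$ be the number of singular vertices in the interior of $P$. Then
\[
2\cyc(P)\le\frac{b+2w}{3}+b_{\mathrm{in}}+1-\sing(P).
\]
The same inequality holds with the two colors exchanged.
\end{theorem}

Exchanging the colors only reverses the trajectories, so it is enough to prove the displayed inequality. We will apply Lemma~\ref{lem_marks} to the disks bounded by the positive loops. This requires a choice of marks and a bound on the Euler characteristic of
\[
U=\bigcup_{c\text{ positive}}D_c.
\]

Consider the midpoint $m$ of a pane $e$ not on $\partial X$. The four segments of $X$ at $m$ divide a neighborhood of $m$ into four sectors. The \emph{black sector} and the \emph{white sector} have angle $60^\circ$ and lie in the central triangles of those colors. The other two have angle $120^\circ$, and $e$ runs through them. If a positive loop $c$ passes through $m$, then near $m$ the disk $D_c$ occupies
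\begin{itemize}
\item the black sector, if $c$ turns left;
\item the black sector and one $120^\circ$ sector, if $c$ goes straight;
\item all sectors but the white one, if $c$ turns right.
\end{itemize}
See Figure~\ref{fig_local}. In every case $D_c$ contains the open black central triangle at $m$ and is disjoint from the white one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \x/\a/\b in {0/60/120, 3/-60/120, 6/60/240, 9/-60/240}{
\begin{scope}[xshift=\x cm]
\fill[gray!35] (0,0)--(\a:0.6) arc (\a:\b:0.6)--cycle;
\draw[gray] (-1,0)--(0,1.732)--(1,0)--(0,-1.732)--cycle (-1,0)--(1,0);
\draw[very thick,->] (\b:1)--(0,0)--(\a:1);
\end{scope}}
\end{tikzpicture}
\caption{The four ways a positive loop can pass through a midpoint, with its inside shaded. The upper cell is black and the lower cell is white.}
\label{fig_local}
\end{figure}

For each deep singular vertex, choose one positive loop surrounding it and call that loop \emph{exempt} at the vertex. For a positive loop $c$, let $M_c$ consist of the following points:
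\begin{enumerate}
\item for each deep mirror at which $c$ turns, the center of the black cell of $X$ containing that mirror;
\item each singular vertex in $D_c$ at which $c$ is not exempt.
\end{enumerate}
A deep mirror is not on $\partial X$, so the black cell in (1) exists. The local description above shows that $M_c\subset D_c$.

\begin{lemma}\label{lem_overlap}
If $c$ and $d$ are distinct positive loops, then every component $\Omega$ of $D_c\cap D_d$ contains a point of $M_c\cup M_d$.
\end{lemma}

\begin{proof}
The loops share no segment. At a common midpoint they either cross or turn on opposite sides of a slit, and in both cases $D_c\cap D_d$ is locally the black sector. Near any other point of $\partial\Omega$, the intersection coincides with $D_c$ or with $D_d$. Thus $\overline\Omega$ is a compact surface with boundary. A simple closed curve in $\Omega$ has its inside contained in both $D_c$ and $D_d$, and hence in $\Omega$. So $\overline\Omega$ is a closed disk.

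Suppose that $\Omega$ contains no point of $M_c\cup M_d$. At most one loop is exempt at any vertex, so $\Omega$ contains no singular vertex.

We claim that neither loop turns at a point of $\partial\Omega$. Suppose that $c$ turns at $m\in\partial\Omega$, the midpoint of a mirror $e$. If $d$ does not pass through $m$, then $m\in D_d$ and $d$ is disjoint from $e$, so $e\subset D_d$. If $d$ does pass through $m$, then $e$ is a slit and one of the two loops turns right there. That loop surrounds the endpoints of $e$. In either case $e$ is deep, and $\Omega$ contains the open black central triangle at $m$. The center of this triangle belongs to $M_c$, a contradiction.

Every corner of $\Omega$ is therefore a crossing of $c$ and $d$, with interior angle $60^\circ$. By \eqref{eq_GB}, there are exactly three corners. But $\partial\Omega$ switches between $c$ and $d$ at each corner and nowhere else, so the number of corners is even. This contradiction proves the lemma.
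\end{proof}

Let $S_0$ be the set of shallow slits, and let $n_0$ be the number of shallow vertices in the interior of $P$.

\begin{lemma}\label{lem_euler}
We have $\chi(U)\le1+|S_0|-n_0$.
\end{lemma}

\begin{proof}
The segments of all cells of $X$ cut $X$ into the open central triangles and one \emph{patch} around each vertex. The set $U$ is a disjoint union of midpoints, open segments, open central triangles, and the patches of the deep vertices. Each of these is an open cell of dimension $0$, $1$, or $2$. Their alternating count is the compactly supported Euler characteristic of $U$, which equals $\chi(U)$ by Poincar\'e duality.

For a positive loop $c$, the following hold:
\begin{enumerate}
\item[(a)] an open segment of a black cell lies in $D_c$ if and only if the adjacent patch does;
\item[(b)] an open segment of a white cell lies in $D_c$ if and only if the open central triangle of that cell does;
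\item[(c)] a midpoint lies in $D_c$ if and only if it is a corner of an open white central triangle that does.
\end{enumerate}
The ``only if'' parts hold because $D_c$ is open. For the converses in (a) and (b), the region named lies on the right of the segment. If it lies in $D_c$, then the segment is not part of $c$, and so it lies in $D_c$ too. In particular, if a white central triangle lies in $D_c$, then so do the three adjacent patches. The vertices of that cell are then deep, and its panes are not on $\partial X$. Figure~\ref{fig_local} shows that $c$ avoids their midpoints, which gives the converse in (c).

Statements (a)--(c) pass to the union $U$. A white central triangle in $U$, together with its segments and corners, contributes $1-3+3=1$ to $\chi(U)$. The patch of a deep vertex $v$, together with the adjacent segments of black cells, contributes $1-\deg(v)/2$. If $N$ is the number of open central triangles of either color in $U$, we obtain
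\begin{equation}\label{eq_chiU}
\chi(U)=N+\sum_{v\text{ deep}}\Bigl(1-\frac{\deg(v)}2\Bigr).
\end{equation}

Let $Y$ be the subcomplex of $X$ consisting of the shallow vertices, the panes with both endpoints shallow, and the cells not in $P$ with all three vertices shallow. We next show that
\begin{equation}\label{eq_dual}
\chi(U)+\chi(Y)\le1.
\end{equation}
For a cell $t$, put $\varepsilon(t)=1$ if its open central triangle lies in $U$ or if $t$ belongs to $Y$, and put $\varepsilon(t)=0$ otherwise. These two conditions exclude each other, because no loop enters a cell outside $P$. For a white cell $t$, let $y_0(t)$ and $y_1(t)$ count its vertices and its panes in $Y$. Then
\[
\varepsilon(t)+y_0(t)-y_1(t)\le1.
\]
Indeed, if $y_0(t)\in\{0,3\}$, then $y_0(t)=y_1(t)$. Otherwise $y_0(t)-y_1(t)=1$, and $t$ has both a deep and a shallow vertex, so $\varepsilon(t)=0$.

Let $V,E,F$ count the vertices, panes, and cells of $X$. Let $W$ count its white cells, and let $E'$ count the panes that lie in no white cell. These last panes are on $\partial X$ and hence in $Y$. So $E=3W+E'$, and $Y$ has $E'+\sum_{t\text{ white}}y_1(t)$ panes. Counting incidences between deep vertices and white cells gives
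\[
\sum_{v\text{ deep}}\frac{\deg(v)}2=\sum_{t\text{ white}}\bigl(3-y_0(t)\bigr).
\]
Together with \eqref{eq_chiU}, these identities yield
\begin{align*}
\chi(U)+\chi(Y)
&=V-(3W+E')+\sum_{t\text{ black}}\varepsilon(t)
+\sum_{t\text{ white}}\bigl(\varepsilon(t)+y_0(t)-y_1(t)\bigr)\\
&\le V-E+F=1,
\end{align*}
which is \eqref{eq_dual}.

It remains to bound $\chi(Y)$ from below. Let $C$ be the subcomplex $X\setminus\operatorname{int}P$, and put $Y_0=Y\cap C$. By Lemma~\ref{lem_depth}(3), the interior panes of $P$ in $Y$ are exactly the shallow slits. Hence
\[
\chi(Y)=\chi(Y_0)+n_0-|S_0|.
\]
By Lemma~\ref{lem_depth}(1) and (2), $Y_0$ contains $\partial X$ and is a union of components of $C$. The set $X\setminus Y_0$ consists of the connected set $\operatorname{int}P$ and the remaining components of $C$. Each of these meets the closure of $\operatorname{int}P$, so $X\setminus Y_0$ is connected. The complement of $Y_0$ in the plane thus has exactly two components, and $\dim H_1(Y_0)=1$ by Alexander duality. Therefore $\chi(Y_0)\ge0$, and the lemma follows from \eqref{eq_dual}.
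\end{proof}

We can now prove the general inequality.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose there are $p$ positive and $q$ negative loops, so that $p+q=\cyc(P)+|S|$. Let $R$ be the total number of right turns of positive loops. By Lemma~\ref{lem_depth}, we may set
\[
K=\sum_{v\text{ deep}}\kappa(v)\dep(v)
=\sum_{c\text{ positive}}\kappa(D_c)
=\sum_{c\text{ negative}}\kappa(D_c).
\]

We first count turns. If a loop $c$ has $\ell$ left turns and $r$ right turns, then \eqref{eq_GB} gives
\[
\frac{\ell+2r}{3}=
\begin{cases}
1+r+\frac13\kappa(D_c)&\text{if $c$ is positive},\\[2pt]
2+\ell+\frac23\kappa(D_c)&\text{if $c$ is negative}.
\end{cases}
\]
Altogether the loops make $b+|S|$ left turns and $w+|S|$ right turns. Summing over the loops, we find that
\begin{equation}\label{eq_turns}
p+2q+R+K\le\frac{b+2w}{3}+|S|.
\end{equation}

Next we count marks. A left turn at a deep mirror occurs at a black inner pane or on the black side of a deep slit. So there are at most $R+b_{\mathrm{in}}+|S|-|S_0|$ marks of the first kind. If $n_1$ is the number of deep singular vertices, then the number of marks of the second kind is
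\[
\sum_{v\text{ deep and singular}}\bigl(\dep(v)-1\bigr)\le K-n_1.
\]
Lemma~\ref{lem_overlap} allows us to apply Lemma~\ref{lem_marks}. With Lemma~\ref{lem_euler}, it gives
\[
p-1-|S_0|+n_0\le\sum_{c\text{ positive}}|M_c|
\le R+b_{\mathrm{in}}+|S|-|S_0|+K-n_1.
\]
Since $\sing(P)\le n_0+n_1$, it follows that
\begin{equation}\label{eq_markcount}
p-R-K\le|S|+b_{\mathrm{in}}+1-\sing(P).
\end{equation}
Adding \eqref{eq_turns} and \eqref{eq_markcount} and substituting $p+q-|S|=\cyc(P)$ completes the proof.
\end{proof}

Now take $P=X$, so that there are no inner panes. Let $\imb(X)$ be the number of black cells minus the number of white cells. Each interior pane lies in one cell of each color, so $b-w=3\imb(X)$. Hence $(b+2w)/3$ and $(2b+w)/3$ are the two numbers $(\perim(X)\mp\imb(X))/2$, and Theorem~\ref{thm_main} becomes
\begin{equation}\label{eq_disk}
4\cyc(X)\le\perim(X)+2-|\imb(X)|-2\sing(X)
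\end{equation}
for every grid disk $X$. The coefficient of $\sing(X)$ cannot be increased: eight cells around one vertex form a grid disk with perimeter $8$, imbalance $0$, and two $4$-cycles.

To construct extremal polygons, we use an observation from \cite[Section 3]{DJ}. If $P_1$ and $P_2$ meet in exactly one pane, then making that pane transparent merges one trajectory of each, so
\begin{equation}\label{eq_glue}
\cyc(P_1\cup P_2)=\cyc(P_1)+\cyc(P_2)-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_simple}]
The inequality is a case of \eqref{eq_disk}. Since $n=b+w$ and $3\delta=|b-w|$, any pair $(n,\delta)$ that occurs satisfies $n\ge\max(3,3\delta)$ and $n\equiv\delta\pmod2$. We attain the bound for every such pair.

Suppose a polygon has a horizontal pane at its lowest level. Attach a regular hexagon of unit side below that pane. The hexagon has two trajectories and imbalance zero. So the operation adds $4$ to the perimeter, adds $1$ to the number of cycles, and preserves the imbalance. The new polygon is simple and again has a horizontal pane at its lowest level. It therefore suffices to treat the two smallest values of $n$ for each $\delta$, using polygons with a horizontal base.

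For $\delta=0$, use a rhombus of unit side and a regular hexagon of unit side. They have perimeters $4$ and $6$, and they have one and two cycles, respectively.

For $\delta\ge1$, let $T_N$ be the upward equilateral triangle of side $N$, which has imbalance $N$. Number the panes on each side $1,\dots,N$ clockwise. A beam from pane $j$ arrives at pane $N+1-j$ of another side, and each trajectory visits the three sides cyclically. The cycles thus correspond to the sets $\{j,N+1-j\}$, so $\cyc(T_N)=\lceil N/2\rceil$. For $n=3\delta$, use $T_\delta$. For $n=3\delta+2$, use $T_{\delta+1}$ with its top cell removed. This has imbalance $\delta$ and, by \eqref{eq_glue}, it has $\lceil(\delta+1)/2\rceil$ cycles. In both cases the number of cycles is $\lfloor(n+2-\delta)/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_holes}]
A polygon with holes is a grid region in the simple polygon $X$ obtained by filling the holes. Adding the two inequalities of Theorem~\ref{thm_main} gives
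\[
4\cyc(P)\le(b+w)+\innerperim(P)+2=\outerperim(P)+2\innerperim(P)+2.
\]

With no holes, the unit hexagon attains equality. For one hole, take the ring of six unit hexagons surrounding a unit hexagonal hole. Its outer and inner perimeters are $18$ and $6$. Each of the six hexagons contains a triangular trajectory touching the hole. The six remaining boundary panes, one opposite the hole in each hexagon, lie on two triangular trajectories that go around the hole. So there are $8=(18+12+2)/4$ cycles.

For $h$ holes, stack $h$ such rings, identifying the bottom pane of each with the top pane of the next. Each identification lowers the total number of cycles by $1$ and the total outer perimeter by $2$. The result has $7h+1$ cycles, outer perimeter $16h+2$, and inner perimeter $6h$, so equality holds.
\end{proof}

We turn to membranes, following \cite{LP} and \cite[Section 4]{Zhu}. A \emph{cactus} is a connected plane graph whose bounded faces are triangles. It is assembled from single edges and triangulated disks, its \emph{components}, by wedging at boundary vertices. A \emph{membrane of type $A_2$} is a cactus with a map $f$ from its vertices to the vertices of the grid that sends each edge to a pane. Its \emph{boundary loop} is the image of the walk around the unbounded face, and its perimeter is the length of that walk. It is \emph{minimal} if no membrane with the same boundary loop has fewer triangles.

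The billiards permutation of a minimal membrane is the trip permutation of its dual plabic graph. It acts on each component separately. On a single edge it is one $2$-cycle. On a component that is a grid disk, the trips are the beams described in Section~\ref{sec_prelim}, up to reversing all of them.

\begin{lemma}\label{lem_membrane}
In a minimal membrane of type $A_2$, triangles sharing an edge map to different cells. Each disk component is a grid disk when a triangle is colored black or white according as its image points up or down.
\end{lemma}

\begin{proof}
This is the usual cancellation argument for van Kampen diagrams. No edge joins a vertex to itself, since edges map to panes. If two edges had the same endpoints, we could delete everything between them and identify them. That would lower the number of triangles and preserve the boundary loop. So the graph is simple, and its disk components are simplicial complexes.

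Suppose distinct triangles $xyz$ and $xyz'$ have the same image. Then $z\ne z'$ and $f(z)=f(z')$, so $z$ and $z'$ are not adjacent. Delete the edge $xy$, identify $z$ with $z'$ across the resulting quadrilateral face, and collapse each of the two new two-sided faces to an edge. This gives a membrane with the same boundary loop and two fewer triangles, a contradiction.

Adjacent triangles therefore have different colors. The neighbors of an interior vertex $v$, in cyclic order, map to a closed walk without backtracking on the hexagon around $f(v)$. So $\deg(v)$ is a positive multiple of six.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_membranes}]
Every component $Q$ satisfies
\[
4\cyc(Q)\le\perim(Q)+2-2\sing(Q).
\]
For a single edge both sides equal $4$, and for a disk this follows from Lemma~\ref{lem_membrane} and \eqref{eq_disk}. Summing over the components proves the inequality.

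Now let $P$ be a primitive disk. If $4\cyc(P)=\perim(P)+2$, then $\sing(P)=0$. By Lemma~\ref{lem_membrane}, $P$ is an indecomposable generalized grid polygon, and Theorem~\ref{thm_zhu} gives the stated cycle structure.

Conversely, $f$ maps each trajectory to a closed polygonal path whose sides point in directions that differ by multiples of $120^\circ$. Such a path has at least three sides, so every cycle has length at least $3$. If exactly two cycles have length $3$ and none is longer than $4$, then $\perim(P)=4\cyc(P)-2$.
\end{proof}

\section{Future Directions}\label{sec_future}

Theorem~\ref{thm_simple} determines the extremal values but not the extremal polygons. For $\imb(P)=0$, the following is essentially a question of Zhu \cite[Section 4]{Zhu}.

\begin{question}
Which simple grid polygons satisfy $4\cyc(P)=\perim(P)+2-|\imb(P)|$?
\end{question}

Theorem~\ref{thm_holes} allows a correction for each hole that grows with its perimeter. We do not know whether a constant per hole suffices.

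\begin{question}
Does every grid polygon with $h$ holes satisfy
\[
4\cyc(P)\le\outerperim(P)+\innerperim(P)+6h+2\,?
\]
\end{question}

Theorem~\ref{thm_holes} gives a positive answer when $\innerperim(P)\le6h$, and the stacks of rings show that the coefficient $6$ could not be lowered.

Finally, the dual graphs of grid disks are connected non-elliptic webs in the sense of Kuperberg \cite{Kup}; see \cite{FKK} for this duality. If such a web is viewed as a plabic graph of type $(k,n)$ in the sense of \cite{Pos}, then $|n-2k|=|\imb(X)|$. So \eqref{eq_disk} shows that its trip permutation has at most $(\min(k,n-k)+1)/2$ cycles.

\begin{question}
Which other natural classes of connected reduced plabic graphs satisfy this bound, and what replaces it for minimal membranes of type $A_d$ with $d\ge3$?
\end{question}

\end{document}
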